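\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cy}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ee}{\mathbf{e}_1}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{The quasistatic limit of viscous dynamic evolutions with arbitrary critical sets: sharp smoothness and the analytic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
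\maketitle

\begin{abstract}
We consider the vanishing inertia and viscosity limit of a damped system in $\R^n$ with a nonconvex time-dependent potential. If the potential is of class $C^{n-1,1}$ in space, we prove that the limit dissipates energy only at jumps, with no assumption on the critical points. This regularity is optimal: for $n\ge3$ and $\alpha<1$ there is a $C^{n-1,\alpha}$ potential, with two critical points at each time, for which a continuous limit evolution dissipates energy. For real analytic or o-minimal potentials we also prove subsequential pointwise convergence to a piecewise absolutely continuous curve, again for arbitrary critical sets. This fails for $C^\infty$ potentials. All the results include singularly perturbed gradient flows.
\end{abstract}

\section{Introduction}

We study the limit as $\epsilon\to0$ of the solutions of
\begin{equation}\label{main}
\epsilon^2A\ddot u_\epsilon(t)+\epsilon B\dot u_\epsilon(t)+\nabla_xF(t,u_\epsilon(t))=0,\qquad t\in[0,T],
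\end{equation}
in a Euclidean space $X$ of dimension $n$. The matrix $B$ is symmetric and positive definite, and $A$ is either symmetric and positive definite or zero. One expects a limit $u(t)$ which lies in the critical set $\Cr(t):=\{x:\nabla_xF(t,x)=0\}$ and loses energy only when it jumps:
\begin{equation}\label{balance}
F(t,u_+(t))+\sum_{r\in[s,t]}c_r(u_-(r),u_+(r))=F(s,u_-(s))+\int_s^t\partial_rF(r,u(r))\dd r .
\end{equation}
Here $u_\pm$ are the one-sided limits of $u$, and $c_r$ is the cost of a fast transition (Definition~\ref{defcost}). Such a curve is called a \emph{Balanced Viscosity solution}. There are two obstacles. The curves $u_\epsilon$ may oscillate along the critical set, and their dissipation may converge to a measure with a diffuse part. Both are usually excluded by hypotheses on the critical points. Our aim is to determine when the regularity of $F$ alone excludes them.

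\medskip\noindent
{\bf Results in the literature.} Under transversality conditions, the limit was identified by Zanini \cite{Z} for $A=0$ and by Agostiniani \cite{A} in the presence of inertia. A variational method was introduced for $A=0$ by Agostiniani and Rossi \cite{AR}, and extended to second order systems by Scilla and Solombrino \cite{SS}. The main theorem of \cite{SS} gives subsequential pointwise convergence to a regulated solution of \eqref{balance}. Besides the basic conditions {\bf(F0)--(F4)} of Section~\ref{notation}, it has three hypotheses:
\begin{itemize}
\item[\bf(F3')] $\nabla_xF$ is Lipschitz in time, locally uniformly in $x$;
\item[\bf(F5)] every $\Cr(t)$ is discrete;
\item[\bf(F6)] for every $t$ and every $x\in\Cr(t)$,
\begin{equation}\label{F6}
\liminf_{y\to x}\frac{F(t,y)-F(t,x)}{|\nabla_xF(t,y)|}\ge0 .
\end{equation}
\end{itemize}

Two recent papers allow non-isolated critical points. Almi, Fornasier, Klemenc and Scagliotti \cite{AFKS} construct balanced evolutions, in a quotient space, by a time-discrete scheme. They assume well-separated critical components and a version of \eqref{F6}. The closest work to ours is by Agostiniani, Rossi and Savar\'e \cite{ARS}, on gradient flows of nonsmooth energies in Hilbert spaces. Assuming that the critical values are negligible, they obtain an energy balance with a possibly diffuse measure. They prove pointwise compactness if $\Cr(t)$ is totally disconnected for all but countably many $t$. They prove that the measure is purely atomic if the critical set in space-time is countably $\mathcal H^1$-rectifiable, a property which they show to be generic.

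\medskip\noindent
{\bf Description of the results.} We assume {\bf(F0)--(F4)} and prove the following.
\begin{enumerate}
\item \emph{If the functions $F(t,\cdot)$ are locally bounded in $C^{n-1,1}$, then \eqref{balance} holds whatever the critical set is} (Theorem~\ref{mainthm}). It holds for every selection of the limit of the graphs of $u_\epsilon$. In particular, {\bf(F6)} and {\bf(F3')} can be deleted from the theorem of \cite{SS} when $n\le2$, and in every dimension when $F\in C^n$. Our actual hypothesis {\bf(S)} is weaker: $n$ is replaced by the dimension of the kernel of the Hessian. It is also implied by {\bf(F5)--(F6)}, and by the rectifiability condition of \cite{ARS}.

\item \emph{The class $C^{n-1,1}$ is optimal, even under {\bf(F5)}} (Theorem~\ref{counter}). For $n\ge3$ and $\alpha<1$ we construct $F\in C^{n-1,\alpha}$ with exactly two critical points at each time, and solutions which converge uniformly to a continuous curve violating \eqref{balance}. So {\bf(F6)} is redundant in \cite{SS} if and only if $n\le2$.

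\item \emph{If $F$ is real analytic, or definable in an o-minimal structure, then {\bf(F3')}, {\bf(F5)} and {\bf(F6)} can all be deleted} (Theorems~\ref{tame} and~\ref{mainthm}). A subsequence converges pointwise even if there are continua of critical points at all times. The limit has finitely many jumps and is absolutely continuous between them. For $F\in C^\infty$, there may be no subsequence which converges almost everywhere (Example~\ref{osc}).
\end{enumerate}
To our knowledge, these statements are new also for $A=0$. We do not treat the infinite-dimensional or nonsmooth energies of \cite{ARS}.

The first result rests on a Sard-type theorem for moving critical points (Proposition~\ref{sard}). The classical theorem says that the critical values at a fixed time are negligible. We need this for uncountably many times at once, on sets where the energy changes at a rate different from the power $\partial_tF$. The proof iterates Yomdin's method of polynomial approximation \cite{YC}, and reaches the endpoint class by a density argument in the spirit of Bates \cite{B}. At a fixed time, the statement is akin to results on the Mather quotient \cite{FFR}. The counterexample is a dynamic version of Whitney's function which is not constant on a critical arc \cite{W}. In the definable case we prove a local $H^1$ bound, uniform in $\epsilon$. It combines the modified energy of Haraux and Jendoubi \cite{HJ} with an argument of Daniilidis and Drusvyatskiy \cite{DD}. The use of limits of graphs is taken from \cite{ARS}.

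\medskip\noindent
{\bf Plan of the paper.} Section~\ref{notation} lists the assumptions. Section~\ref{prelim} contains the a priori bounds, the Sard-type theorem and two inequalities for definable functions. Compactness is studied in Section~\ref{compactness}. In Section~\ref{energy} we prove that the dissipation is atomic, identify the atoms and state the main theorem. The counterexamples are in the Appendix.

\section{Notation and assumptions on the energy}\label{notation}

We write $F_t:=F(t,\cdot)$ and $|x|_Q^2:=\langle Qx,x\rangle$. The closed ball of radius $M$ about $0$ is $B_M$, and $\Cr_M(t):=\Cr(t)\cap B_M$. A pair $(t,x)$ is \emph{critical} if $x\in\Cr(t)$. A function is \emph{regulated} if it has one-sided limits everywhere. A \emph{continuum} is a nonempty compact connected set. The letters $c,C$ denote positive constants which may change from line to line.

We use the following result of semialgebraic geometry \cite[Chapter~4]{YC}.

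\begin{lem}\label{semialg}
For all $d,m$ there is $\nu$ with the following property. If $P:\R^d\to X$ is a polynomial map of degree at most $m$, $Q$ is a closed cube of side $r$ and $\lambda\ge0$, then $\{y\in Q:|P(y)|\le\lambda\}$ has at most $\nu$ connected components. Any two points of a component are joined in it by a curve of length at most $\nu r$.
\end{lem}

For o-minimal structures we refer to \cite{D,DM}. We use the monotonicity theorem, definable choice, $C^1$ cell decomposition, and two of their standard consequences. First, a definable set has finitely many connected components, and each is connected by definable paths. Second, in a definable family of maps $x(\cdot)$ from subsets of $\R$ into a fixed ball, each map is $C^1$ off a finite set, and $\int|\dot x|$ is bounded uniformly in the family.

\subsection{Assumptions on the energy}

We always assume the basic conditions of \cite{SS}, with {\bf(F3)} written in integrated form:
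\begin{itemize}
\item[\bf(F0)] $F\in C^1([0,T]\times X)$;
\item[\bf(F1)] $x\mapsto\sup_t|F(t,x)|$ has bounded sublevel sets;
\item[\bf(F2)] $|\partial_tF|\le C_1F+C_2$ for some $C_1,C_2>0$;
\item[\bf(F3)] for each $R$ there is $a_R\in L^1(0,T)$ with $|\nabla F_t-\nabla F_s|\le\int_s^ta_R$ on $B_R$ for all $s\le t$;
\item[\bf(F4)] $\nabla_x^2F$ exists and is continuous on $[0,T]\times X$.
\end{itemize}
The main theorem requires in addition one of the next two conditions.
\begin{itemize}
\item[\bf(S)] There is $\mathcal N\subset X$ with $\mathcal H^2(\mathcal N)=0$ such that every critical pair $(t,x)$ is of at least one of the following types:
\begin{itemize}
\item[(a)] with $d:=\dim\ker\nabla^2F_t(x)$, either $d\le2$, or the functions $F_s$, for $s$ near $t$, are bounded in $C^{d-1,1}$ on a fixed neighborhood of $x$;
\item[(b)] $x$ is isolated in $\Cr(t)$ and satisfies \eqref{F6};
\item[(c)] $x\in\mathcal N$.
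\end{itemize}
\item[\bf(D)] For each $R$, the restriction of $F$ to $[0,T]\times B_R$ is definable in an o-minimal structure on the real field.
\end{itemize}
All critical pairs are of type (a) if $n\le2$, or if the $F_t$ are locally bounded in $C^{n-1,1}$ uniformly in $t$. Types (b) and (c) cover the hypotheses of \cite{SS} and the rectifiability condition of \cite{ARS}, respectively. Condition {\bf(D)} holds if $F$ is semialgebraic, or real analytic in a neighborhood of $[0,T]\times X$.

\section{Preliminary results}\label{prelim}

In Sections~\ref{prelim}--\ref{energy} we fix $\epsilon_k\to0$, with $0<\epsilon_k\le T$, and solutions $u_k$ of \eqref{main} for $\epsilon=\epsilon_k$ such that
\begin{equation}\label{data}
\sup_k|u_k(0)|<\infty,\qquad \epsilon_kA\dot u_k(0)\to0 .
\end{equation}
We set
\[
p_k:=\epsilon_k\dot u_k,\quad g_k:=\nabla_xF(\cdot,u_k),\quad E_k:=F(\cdot,u_k)+\tfrac12|p_k|_A^2,\quad \mu_k:=\epsilon_k|\dot u_k|_B^2\,\mathcal L^1 .
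\]
The equation reads $\epsilon_kA\dot p_k+Bp_k+g_k=0$. Multiplying by $\dot u_k$ gives
\begin{equation}\label{identity}
E_k(t)+\mu_k([s,t])=E_k(s)+\int_s^t\partial_rF(r,u_k(r))\dd r .
\end{equation}
By {\bf(F2)}, $F$ is bounded below and $\dot E_k\le C_1E_k+C_2$, so $E_k$ is uniformly bounded. Gronwall's lemma at fixed $x$ then bounds $\sup_s|F(s,u_k(t))|$, and {\bf(F1)} bounds $u_k$. The bound on $p_k$ comes from $E_k$ if $A\ne0$, and from the equation if $A=0$. Thus we can fix $M$ with
\[
|u_k|+|p_k|\le M,\qquad \mu_k([0,T])\le M .
\]
We also put $\tau(t):=t+\int_0^ta_{M+1}$, so that
\begin{equation}\label{tau}
|\nabla F_t-\nabla F_s|\le|\tau(t)-\tau(s)|\quad\text{on }B_{M+1},
\end{equation}
and $a(t):=\limsup_{s\to t}\sup_{B_M}|\nabla F_s-\nabla F_t|/|s-t|$. Note that $a\le\dot\tau$ a.e.

\begin{prop}[A priori bounds]\label{apriori}
\begin{enumerate}
\item[\rm(i)] For a suitable $\beta>0$, the function $\widetilde E_k:=E_k+\beta\langle Ap_k,g_k\rangle$ satisfies
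\begin{equation}\label{lyap}
\frac{\mathrm d}{\mathrm dt}\widetilde E_k\le-\frac c{\epsilon_k}\bigl(|p_k|^2+|g_k|^2\bigr)+\partial_tF(t,u_k)+Ca(t)|p_k|\quad\text{a.e.}
\end{equation}
In particular, $\int_0^T(|p_k|^2+|g_k|^2)\dd t\le C\epsilon_k$.
\item[\rm(ii)] There is a continuous nondecreasing function $\omega$ with $\omega(0)=0$ such that $|p_k|+|g_k|\le\omega(\mu_k(I))$ on every interval $I\subset[0,T]$ of length $\epsilon_k$, for every $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $g_k$ is absolutely continuous, and $|\dot g_k|\le a+C|p_k|/\epsilon_k$ a.e. Hence
\[
\frac{\mathrm d}{\mathrm dt}\langle Ap_k,g_k\rangle=-\frac1{\epsilon_k}\langle Bp_k+g_k,g_k\rangle+\langle Ap_k,\dot g_k\rangle
\le\frac1{\epsilon_k}\Bigl(C|p_k|^2-\frac12|g_k|^2\Bigr)+Ca|p_k| .
\]
Add a small multiple of this to $\dot E_k=-|p_k|_B^2/\epsilon_k+\partial_tF(t,u_k)$. The last assertion follows by integration.

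(ii) Rescale $I$ to $[0,1]$. The rescaled functions $p,g$ satisfy $A\dot p+Bp+g=0$ and $\int_0^1|p|_B^2=\mu_k(I)$. They are bounded and equicontinuous, uniformly in $k$ and $I$: for $g$ this follows from the uniform continuity of $\nabla_xF$, and for $p$ from the equation. Along any sequence of such pairs with $\int_0^1|p|_B^2\to0$, we therefore have $p\to0$ uniformly. Then $g\to0$ in distributions, hence uniformly.
\end{proof}

For $x,x'\in B_{M+1}$ let
\[
\sd_t(x,x'):=\inf\int|\nabla F_t(\gamma)|\,|\dot\gamma| ,
\]
the infimum being over the Lipschitz curves $\gamma$ in $B_{M+1}$ from $x$ to $x'$. Clearly $|F_t(x)-F_t(x')|\le\sd_t(x,x')$. The next result will be used both to exclude diffuse dissipation and to compute the cost of a jump.

\begin{prop}[A Sard-type theorem]\label{sard}
Let $Z\subset[0,T]\times B_M$ be a set of critical pairs, each of type {\rm(a)} or {\rm(c)}. Suppose that $\varphi:Z\to\R$ satisfies
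\begin{equation}\label{sardhyp}
|\tau(t)-\tau(s)|+|\varphi(t,x)-\varphi(s,x')|\le C\,\sd_t(x,x')\qquad\text{for all }(t,x),(s,x')\in Z .
\end{equation}
Then $\varphi(Z)$ is Lebesgue negligible.
\end{prop}

\begin{proof}
For $x\in\Cr_M(t)$, a segment gives $\sd_t(x,x')\le C|x-x'|^2$. So $\varphi$ depends only on $x$, and it maps $\mathcal H^2$-null sets to null sets. This disposes of type (c). By a countable covering, it remains to treat the part of $Z$ in a small neighborhood of a pair $(t_0,x_0)$ of type (a). Let $Y:=\ker\nabla^2F_{t_0}(x_0)$, $d:=\dim Y$ and $m:=\max\{d,2\}$.

{\bf Step 1: reduction to the kernel.} We apply the implicit function theorem. For $t$ near $t_0$ and $y$ in a small open cube $Q_0\subset Y$ about $0$, there is a unique point $\xi_t(y)\in x_0+y+Y^\perp$ near $x_0$ at which $\nabla F_t\in Y$. Put $V_t:=\nabla F_t\circ\xi_t$. The maps $\nabla F_t$ are bounded in $C^{m-2,1}$ near $x_0$, hence so are $\xi_t$ and $V_t$. By \eqref{tau},
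\begin{equation}\label{Vt}
|\xi_t-\xi_s|+|V_t-V_s|\le C|\tau(t)-\tau(s)| .
\end{equation}
The points of $Z$ under consideration have the form $(t,\xi_t(y))$ with $V_t(y)=0$. Take two of them, $(t,\xi_t(y))$ and $(s,\xi_s(y'))$, and a curve $\gamma$ in $Q_0$ from $y$ to $y'$, of length $\ell(\gamma)$. Follow $\xi_t\circ\gamma$ and then the segment from $\xi_t(y')$ to $\xi_s(y')$. This gives
\[
\sd_t(\xi_t(y),\xi_s(y'))\le C\ell(\gamma)\sup_\gamma|V_t|+C|\tau(t)-\tau(s)|^2 .
\]
If the neighborhood is small, the last term is absorbed by the left-hand side of \eqref{sardhyp}. Taking $\gamma$ constant, we see that $y$ determines $t$. So we may regard $t=t(y)$ and $\varphi=\varphi(y)$ as functions on a set $E\subset Q_0$, with $V_{t(y)}(y)=0$ and
\begin{equation}\label{red}
|\tau(t(y))-\tau(t(y'))|+|\varphi(y)-\varphi(y')|\le C\ell(\gamma)\sup_\gamma|V_{t(y)}| .
\end{equation}
If $d=0$, then $E$ is a point. Assume $d\ge1$.

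{\bf Step 2: $\varphi$ maps null subsets of $E$ to null sets.} Let $Q\subset Q_0$ be a closed cube of side $r\le1$. Let $E'\subset E\cap Q$ be a nonempty set on which $\tau\circ t$ oscillates by at most $h$. Pick $y_0\in E'$, and let $P$ be the Taylor polynomial of $V_{t(y_0)}$ at $y_0$ of degree $m-2$. By \eqref{Vt},
\[
\sup_Q|V_{t(y)}-P|\le\lambda:=C(h+r^{m-1})\qquad\text{for all }y\in E' .
\]
Hence $E'$ lies in $Q\cap\{|P|\le\lambda\}$, and on this set $|V_{t(y)}|\le2\lambda$ for all $y\in E'$. By Lemma~\ref{semialg} and \eqref{red}, $E'$ splits into at most $\nu$ parts, on each of which both $\tau\circ t$ and $\varphi$ oscillate by at most $Cr(h+r^{m-1})$.

Start from $E'=E\cap Q$ and $h=\tau(T)$, and perform this splitting $m$ times. After $i\le m$ steps the oscillations are at most $Cr^i$. Thus $\varphi(E\cap Q)$ is covered by $\nu^m$ intervals of length $Cr^m$. Its outer measure is at most $Cr^d=C\mathcal L^d(Q)$, and the claim follows.

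{\bf Step 3: density points.} Let $y_0\in E$ be a Lebesgue density point of $\overline E$. Let $Q_r$ be the closed cube of side $r$ centered at $y_0$, and put $V:=V_{t(y_0)}$ and $b(r):=\sup_{Q_r}|V|$. Using segments in \eqref{red}, and then \eqref{Vt}, we get
\begin{equation}\label{dens}
|V(y)|+|\varphi(y)-\varphi(y_0)|\le Cr\,b(r)\qquad\text{for }y\in E\cap Q_r .
\end{equation}
The Lipschitz constant of $V$ on $Q_r$ is at most $C(b(r)/r+r^{m-2})$. This is clear for $m=2$. For $m\ge3$ it follows from Taylor's formula and the equivalence of norms on polynomials of degree at most $m-2$. Every point of $Q_r$ is at distance $o(r)$ from $E\cap Q_r$. Therefore
\[
b(r)\le Cr\,b(r)+o(1)\bigl(b(r)+r^{m-1}\bigr),
\]
which means that $b(r)=o(r^{m-1})$. By \eqref{dens}, $\varphi(E\cap Q_r)$ has diameter $o(r^d)$.

Given $\eta>0$, Vitali's theorem now covers almost all of $E$ by disjoint cubes $Q\subset Q_0$ such that $\varphi(E\cap Q)$ has diameter at most $\eta\mathcal L^d(Q)$. The rest of $E$ has null image by Step~2. So $\varphi(E)$ has outer measure at most $\eta\mathcal L^d(Q_0)$, and $\eta$ is arbitrary.
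\end{proof}

In the next lemma, (i) is a weak form of the Kurdyka--\L ojasiewicz inequality \cite{K}. Part (ii) is a form of the strict Thom condition \cite{KP} with an integrable constant; its proof adapts the argument of \cite{DD}.

\begin{lem}\label{thom}
Let $I$ be a bounded open interval, and let $G\in C^1(I\times X)$ be definable on $I\times B_{M+1}$.
\begin{enumerate}
\item[\rm(i)] Fix $t\in I$ and $\eta>0$. Then $|G(t,x)|\le\eta|\nabla_xG(t,x)|$ for all $x\in B_M$ with $|G(t,x)|$ small enough.
\item[\rm(ii)] There are a finite set $S$ and continuous functions $\Lambda,\rho:I\setminus S\to(0,\infty)$, with $\Lambda\in L^1(I)$, such that
\[
|G|\le|\nabla_xG|\quad\text{and}\quad|\partial_tG|\le\Lambda(t)|\nabla_xG|
\]
at all $(t,x)\in(I\setminus S)\times B_M$ with $|G(t,x)|\le\rho(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise, the values of $G(t,\cdot)$ at the points of $B_M$ violating the inequality contain an interval with endpoint $0$. Choose such points $x(z)$ definably, with $G(t,x(z))=z$. Differentiating in $z$ gives $|\dot x(z)|\ge\eta/|z|$ near $0$. This contradicts the finite length of bounded definable curves.

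(ii) Let $\lambda(t,z)\in[0,\infty]$ be the infimum of the $L\ge0$ such that $|\partial_tG|\le L|\nabla_xG|$ on $\{x\in B_M:G(t,x)=z\}$. For $\lambda(t,z)>0$ and $l>0$, choose definably a point $x(t,z,l)$ of this level set at which
\[
|\partial_tG|>\tfrac12\min\{\lambda(t,z),l\}\,|\nabla_xG| .
\]
Differentiating $G(t,x(t,z,l))=z$ in $t$ gives $|\partial_tG|\le|\nabla_xG|\,|\partial_tx|$. So, for fixed $(z,l)$, we have $\min\{\lambda(t,z),l\}\le2|\partial_tx|$ at all but finitely many $t$ with $\lambda(t,z)>0$. The curves $x(\cdot,z,l)$ have uniformly bounded length. Letting $l\to\infty$, we obtain $\int_I\lambda(t,z)\dd t\le C$ for all $z$.

The limits $\lambda(t,0\pm)$ exist by the monotonicity theorem. By Fatou's lemma, the definable function
\[
\Lambda(t):=1+\lambda(t,0)+\lambda(t,0+)+\lambda(t,0-)
\]
is integrable. It is thus finite and continuous off a finite set. Where $\Lambda(t)<\infty$, we have $\lambda(t,z)<\Lambda(t)$ for all small $|z|$. Together with (i), this shows that a suitable $\rho(t)>0$ exists. We choose it definably, so that it is continuous off a finite set.
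\end{proof}

\section{Compactness}\label{compactness}

Passing to a subsequence, we assume from now on that
\begin{equation}\label{subseq}
u_k(0)\to u_0,\qquad \mu_k\overset*\rightharpoonup\mu\ \text{ on }[0,T],\qquad \partial_tF(\cdot,u_k)\overset*\rightharpoonup\mathcal P\ \text{ in }L^\infty(0,T),
\end{equation}
and that the graphs of $(u_k,p_k)$ converge in the Hausdorff distance to a compact set $\G\subset[0,T]\times X\times X$. Let $\G(t)$ be its section at time $t$, and let $U(t)$ be the projection of $\G(t)$ on the first factor. Thus
\[
U(t)=\{x:\ u_k(t_k)\to x\text{ for some }t_k\to t\},
\]
and $U(t)$ contains all the cluster points of $u_k(t)$.

For $t<T$, let $U_+(t)$ be the set of limits of sequences $x_j\in U(s_j)$ with $s_j\to t$ and $s_j>t$. Define $U_-(t)$ symmetrically for $t>0$, and put $U_-(0):=\{u_0\}$. Finally, let $J$ be the set of atoms of $\mu$, and
\[
e(t)=e_+(t):=F_0(u_0)+\int_0^t\mathcal P\dd r-\mu([0,t]),\qquad e_-(t):=e(t)+\mu(\{t\}).
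\]

\begin{prop}\label{graph}
Assume {\bf(F0)--(F4)}. The sets $U(t)$ and $U_\pm(t)$ are continua, and:
\begin{enumerate}
\item[\rm(i)] if $(x,p)\in\G(t)$, then $e_+(t)\le F_t(x)+\frac12|p|_A^2\le e_-(t)$;
\item[\rm(ii)] if $t\notin J$ and $(x,p)\in\G(t)$, then $p=0$, $x\in\Cr(t)$ and $F_t(x)=e(t)$;
\item[\rm(iii)] if $x\in U_\pm(t)$, the set $U_-(0)$ being excluded, then $(x,0)\in\G(t)$, $x\in\Cr(t)$ and $F_t(x)=e_\pm(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $t_k\to t$, the cluster points of $\mu_k([0,t_k])$ lie between $\mu([0,t))$ and $\mu([0,t])$. So (i) follows from \eqref{identity}. Proposition~\ref{apriori}(ii) gives
\[
|p|+|\nabla F_t(x)|\le\omega(\mu(\{t\}))\qquad\text{for }(x,p)\in\G(t).
\]
This proves (ii). It also proves (iii), because $\G$ is closed and $\mu(\{s\})\to0$ as $s\to t$, $s\ne t$.

Let $u_k(s_k)\to x$ and $u_k(t_k)\to y$ with $s_k,t_k\to t$. Along a subsequence, the arcs of $u_k$ between $s_k$ and $t_k$ converge to a continuum in $U(t)$ containing $x$ and $y$. Hence $U(t)$ is connected. The graph of $U$ over a compact interval is compact and has nonempty connected sections, so it is connected. The same then holds over $(t,t+\delta]$. The closures of these graphs decrease to $\{t\}\times U_+(t)$ as $\delta\to0$, so $U_+(t)$ is a continuum. The argument for $U_-(t)$ is the same.
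\end{proof}

If $\Cr(t)$ is totally disconnected and $t\notin J$, it follows that $u_k(t)$ converges. For definable energies no such condition is needed.

\begin{thm}[Compactness for definable energies]\label{tame}
Assume {\bf(F0)--(F4)} and {\bf(D)}. There is a finite set $S\subset[0,T]$, containing $0$ and $T$, such that $u_k$ converges to a function $u$ locally uniformly and weakly in $H^1_{\rm loc}$ on $[0,T]\setminus S$. On each component of this set, $\dot u$ is integrable. Moreover, $\mu$ is concentrated on $S$ and $\mathcal P=\partial_tF(\cdot,u)$ a.e.
\end{thm}

\begin{proof}
{\bf Step 1: the limit energy is piecewise definable.} Each $\Cr_M(t)$ has finitely many components, and they are connected by curves of finite length. So $F_t$ takes finitely many values on $\Cr_M(t)$. By cell decomposition, after removing finitely many times we are left with open intervals on each of which
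\[
F_t(\Cr_M(t))=\{\phi_1(t)<\dots<\phi_m(t)\}
\]
with $\phi_i$ definable and $C^1$. By Proposition~\ref{graph}(iii), $e(t)=\phi_{i(t)}(t)$ for some index $i(t)$. The function $e$ is regulated and right-continuous, and it only jumps downwards. Hence $i(\cdot)$ is locally a step function, and it is nonincreasing. After removing finitely many more times, we can work on an open interval $I$ which does not meet $J$ and on which $e$ is definable and $C^1$.

Apply Lemma~\ref{thom} to $G(t,x):=F(t,x)-e(t)$. The function $a$ in \eqref{lyap} is definable and integrable, so we may assume $\Lambda\ge a$. Subdividing $I$, we may also assume that $\Lambda$ and $\rho$ are continuous on $I$.

{\bf Step 2: a Riccati inequality.} Put
\[
Y_k:=\frac{\widetilde E_k-e}{\epsilon_k},\qquad R_k:=\frac{(|p_k|^2+|g_k|^2)^{1/2}}{\epsilon_k}\ge|\dot u_k| .
\]
Fix $[t_1,t_2]\subset I$. By Proposition~\ref{graph}(ii), $G(\cdot,u_k)$ and $p_k$ tend to $0$ uniformly on $[t_1,t_2]$. So Lemma~\ref{thom}(ii) applies there along $u_k$ for large $k$, and \eqref{lyap} gives
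\begin{equation}\label{ricc}
\dot Y_k\le-cR_k^2+C\Lambda R_k\le-\frac c2R_k^2+C\Lambda^2 .
\end{equation}
Here $c$ and $C$ do not depend on $t_1,t_2$. Next, $\epsilon_k|Y_k|\le|G(\cdot,u_k)|+C|p_k|(|p_k|+|g_k|)$. By both parts of Lemma~\ref{thom}, for large $k$,
\begin{equation}\label{YR}
|Y_k|\le\eta_kR_k\ \text{ on }[t_1,t_2],\qquad\text{where }0\le\eta_k\le2\text{ and }\eta_k(t)\to0\text{ for each }t .
\end{equation}
In particular $\dot Y_k\le-\frac c8Y_k^2+C'$ on $[t_1,t_2]$. By comparison, $Y_k(t)\le C''+C''/(t-t_1)$, whatever the value of $Y_k(t_1)$. The function $-Y_k(-t)$ satisfies the same inequality, so $Y_k(t)\ge-C''-C''/(t_2-t)$. Thus $Y_k$ is locally bounded in $I$, uniformly in $k$. Integrating \eqref{ricc}, we find that $R_k$ is bounded in $L^2_{\rm loc}(I)$.

{\bf Step 3: conclusion.} The $u_k$ are bounded in $H^1_{\rm loc}(I)$ and their graphs converge. So they converge locally uniformly, and weakly in $H^1_{\rm loc}(I)$, to some $u$. It follows that $\mu(I)=0$ and $\mathcal P=\partial_tF(\cdot,u)$ a.e.\ in $I$. By \eqref{YR} and the Cauchy--Schwarz inequality, $Y_k\to0$ in $L^1_{\rm loc}(I)$. Testing \eqref{ricc} with $0\le\psi\in C_c^\infty(I)$, we get in the limit
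\[
\int_I\psi|\dot u|^2\dd t\le C\int_I\psi\Lambda^2\dd t ,
\]
with $C$ independent of $\psi$. Hence $|\dot u|\le C\Lambda$ a.e., and $\dot u\in L^1(I)$.
\end{proof}

\section{Energy balance}\label{energy}

We first show that the dissipation has no diffuse part.

\begin{thm}\label{atomic}
Assume {\bf(F0)--(F4)}, and {\bf(S)} or {\bf(D)}. Then $\mu$ is purely atomic, and for a.e.\ $t$ we have $\partial_tF(t,x)=\mathcal P(t)$ for all $x\in U(t)$.
\end{thm}

\begin{proof}
Under {\bf(D)} this is contained in Theorem~\ref{tame}. Assume {\bf(S)}. Consider the times $t\in(0,T)\setminus J$ at which one of the following holds:
\begin{itemize}
\item[(I)] $\dot e(t)$ and $\dot\tau(t)$ exist and are finite;
\item[(II)] $\dfrac{e(s)-e(t)}{\tau(s)-\tau(t)}\to-\infty$ as $s\to t$, so that $\dot e(t)=-\infty$.
\end{itemize}
Condition (I) holds $\mathcal L^1$-a.e. Let $\mu^c$ be the nonatomic singular part of $\mu$. Since $\tau$ is strictly increasing and absolutely continuous, $\tau_\#\mu^c$ is also nonatomic and singular. By de la Vall\'ee Poussin's theorem \cite[Chapter~IV, \S9]{S}, the distribution function of such a measure has derivative $+\infty$ almost everywhere with respect to that measure. As $e(t)+\mu([0,t])$ is Lipschitz, (II) holds $\mu^c$-a.e.

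Let $\mathcal B$ be the set of pairs $(t,x)$ such that $t$ is one of these times, $x\in U(t)$ and $\dot e(t)\ne\partial_tF(t,x)$.

\smallskip
{\bf Claim:} the projection of $\mathcal B$ on the time axis is $(\mathcal L^1+\mu)$-negligible.

\smallskip
Given $(t,x)\in\mathcal B$, choose rationals $q,\kappa$ with $|\partial_tF(t,x)-q|<\kappa<\frac12|\dot e(t)-q|$, and put $f(s):=e(s)-qs$. There are an open interval $I\ni t$ and an open ball $O\ni x$, taken from fixed countable bases, and an integer $l\ge1$, such that $|\partial_tF-q|\le\kappa$ on $I\times O$ and
\begin{equation}\label{transv}
|f(s)-f(t)|\ge\max\bigl\{2\kappa|s-t|,\ |\tau(s)-\tau(t)|/l\bigr\}\qquad\text{for all }s\in I .
\end{equation}
It suffices to prove the Claim for the set $Z$ of all the points of $\mathcal B$ which share the same $q,\kappa,I,O,l$.

By Proposition~\ref{graph}(ii), the points of $Z$ are critical, and $\varphi(t,x):=F_t(x)-qt$ equals $f(t)$ on $Z$. Let $(t,x),(s,y)\in Z$ and $\Delta:=\varphi(s,y)-\varphi(t,x)$. Then
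\begin{equation}\label{Delta}
\bigl|\Delta-(F_t(y)-F_t(x))\bigr|\le\kappa|s-t|\le\tfrac12|\Delta| .
\end{equation}
Hence $|\Delta|\le2\sd_t(x,y)$, and \eqref{sardhyp} holds by \eqref{transv}. By Proposition~\ref{sard}, the points of $Z$ of type (a) or (c) have a negligible image under $\varphi$.

Suppose now that $(t,x)$ is of type (b). We have $|\nabla F_t(y)|\le|\tau(t)-\tau(s)|\le l|\Delta|$. For $y$ near $x$, \eqref{F6} and \eqref{Delta} therefore give $\Delta\ge-\frac34|\Delta|$, that is, $\Delta\ge0$. So $(t,x)$ is a local minimizer of $\varphi|_Z$. A function on a second countable space has at most countably many local minimum values.

We have shown that $\varphi(Z)=f(Z')$ is negligible, where $Z'$ is the time projection of $Z$. Let $m(t):=t+\mu([0,t])$. Since $m+f$ is Lipschitz, \eqref{transv} gives $|m(s)-m(t)|\le C|f(s)-f(t)|$ on $Z'$. So $m(Z')$ is negligible. But $m$ is the distribution function of $\mathcal L^1+\mu$, and $Z'$ contains no atom. Hence $Z'$ is $(\mathcal L^1+\mu)$-negligible, which proves the Claim.

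\smallskip
Every time satisfying (II) belongs to the projection of $\mathcal B$, so $\mu^c=0$. Moreover, for a.e.\ $t$ we have $\partial_tF(t,\cdot)=\dot e(t)$ on $U(t)$, and hence $\partial_tF(t,u_k(t))\to\dot e(t)$. Thus $\mathcal P=\dot e$ a.e. By the definition of $e$, the absolutely continuous part of $\mu$ vanishes too.
\end{proof}

\subsection{The cost of a jump}

We use the cost introduced in \cite{SS}.

\begin{defn}\label{defcost}
The \emph{action} at time $t$ of a curve $v$ is
\[
\frac12\int\Bigl(|\nabla F_t(v)+A\ddot v|_{B^{-1}}^2+|\dot v|_B^2\Bigr)\dd s .
\]
The \emph{cost} $c_t(x,y)$ is the infimum of the action over all integers $N\ge1$ and all $v\in W^{2,2}([-N,N];X)$ with $v(-N)=x$, $v(N)=y$ and $\dot v(\pm N)=0$.
\end{defn}

If one endpoint is critical, intervals of any length can be used, since waiting there costs nothing. If $A=0$, then by density any $W^{1,2}$ curve from $x$ to $y$ can be used. We also note that, for data in a bounded set, the cubic on $[-1,1]$ joining the position and velocity $(x,p)$ to $(y,q)$ has action at most
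\begin{equation}\label{cubic}
C\bigl(|x-y|+|p|+|q|+|\nabla F_t(x)|\bigr)^2 .
\end{equation}

\begin{lem}\label{cost}
\begin{enumerate}
\item[\rm(i)] The cost is symmetric and satisfies the triangle inequality, and $c_t(x,y)\ge|F_t(x)-F_t(y)|$.
\item[\rm(ii)] $c_t(x,y)\le C\,\sd_t(x,y)$ for $x,y\in\Cr_M(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As in \cite{SS}, use time reversal, concatenation, and the fact that the integrand of the action dominates $|\frac{\mathrm d}{\mathrm ds}(F_t(v)+\frac12|\dot v|_A^2)|$.

(ii) Let $\gamma:[0,\ell]\to B_{M+1}$ join $x$ to $y$ with unit speed. Let $\eta>0$, and let $L\ge1$ be a Lipschitz constant for $\nabla F_t$ on $B_{M+1}$. Put $w:=|\nabla F_t(\gamma)|+\eta$, $s_0:=0$ and $s_{i+1}:=\min\{\ell,s_i+w(s_i)/(2L)\}$. Then $w\ge w(s_i)/2$ on $[s_i,s_{i+1}]$. By \eqref{cubic},
\[
c_t(\gamma(s_i),\gamma(s_{i+1}))\le Cw(s_i)^2 .
\]
This is at most $C\int_{s_i}^{s_{i+1}}w$, except possibly at the last step, where $w(s_i)\le2w(\ell)=2\eta$. Sum over $i$ and let $\eta\to0$.
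\end{proof}

\begin{prop}\label{jump}
Assume {\bf(F0)--(F4)}, and {\bf(S)} or {\bf(D)}. For all $t\in[0,T)$ and $x_\pm\in U_\pm(t)$,
\[
c_t(x_-,x_+)=F_t(x_-)-F_t(x_+)=\mu(\{t\}).
\]
\end{prop}

\begin{proof}
The second equality follows from Proposition~\ref{graph}(iii) and $e_-(0)=F_0(u_0)$. Put $\K:=\Cr_M(t)$. For $t>0$, the first equality is a consequence of the following.

\smallskip
{\bf Claim:} if $x,y\in\K$ and $(x,0),(y,0)\in\G(t)$, then $c_t(x,y)=|F_t(x)-F_t(y)|$.

\smallskip
Take $s_k,t_k\to t$ with $(u_k,p_k)(s_k)\to(x,0)$ and $(u_k,p_k)(t_k)\to(y,0)$. By symmetry we may assume, along a subsequence, that $s_k\le t_k$. By \eqref{identity},
\begin{equation}\label{drop}
\mu_k([s_k,t_k])\to F_t(x)-F_t(y).
\end{equation}

Let $\varphi:=c_t(x,\cdot)$ on $\K$. By Lemma~\ref{cost}, $|\varphi(z)-\varphi(z')|\le C\sd_t(z,z')$, so $\varphi(\K)$ is compact. It is also negligible. Under {\bf(D)} it is finite, because $\sd_t$ vanishes on each component of $\K$. Under {\bf(S)} there are at most countably many points of type (b) in $\K$, and Proposition~\ref{sard} applies to the others.

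Consequently, the lengths of the components of $(0,\varphi(y))\setminus\varphi(\K)$ add up to $\varphi(y)=c_t(x,y)$. Fix finitely many of these components, $(\alpha_i,\beta_i)$ for $i=1,\dots,m$. Each of them splits $\K$ into the disjoint compact sets
\[
\K_i^-:=\{\varphi\le\alpha_i\}\ni x,\qquad \K_i^+:=\{\varphi\ge\beta_i\}\ni y .
\]
Let $0<\delta<\frac13\min_i\dist(\K_i^-,\K_i^+)$ and
\[
O_k:=\{r\in[s_k,t_k]:\ \dist(u_k(r),\K)+|p_k(r)|>\delta\}.
\]
For large $k$, this set contains neither $s_k$ nor $t_k$, and $|p_k|+|g_k|\ge c_\delta>0$ on it. By Proposition~\ref{apriori}(i), $\mathcal L^1(O_k)\le C_\delta\epsilon_k$.

For each $i$, the set $[s_k,t_k]\setminus O_k$ splits into two disjoint closed sets, according to whether $u_k$ is within $\delta$ of $\K_i^-$ or of $\K_i^+$. The first contains $s_k$ and the second contains $t_k$. The last time in the first set and the next time in the second bound a component of $O_k$. In this way we select at most $m$ distinct components of $O_k$.

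For a selected component $I=(r,r')$, let $z_I,z_I'\in\K$ be nearest points to $u_k(r),u_k(r')$. If $I$ was selected by $i$, then $(\alpha_i,\beta_i)\subset[\varphi(z_I),\varphi(z_I')]$. Since the intervals $(\alpha_i,\beta_i)$ are disjoint,
\begin{equation}\label{gaps}
\sum_{i=1}^m(\beta_i-\alpha_i)\le\sum_I\bigl(\varphi(z_I')-\varphi(z_I)\bigr)\le\sum_Ic_t(z_I,z_I').
\end{equation}
Consider $v(s):=u_k(r+\epsilon_ks)$ for $0\le s\le(r'-r)/\epsilon_k\le C_\delta$. It satisfies $\nabla F_t(v)+A\ddot v=-B\dot v+o(1)$ uniformly as $k\to\infty$, so its action is $\mu_k(I)+o(1)$. Attaching a cubic at each end, we obtain from \eqref{cubic}
\[
c_t(z_I,z_I')\le\mu_k(I)+C\delta^2+o(1).
\]
With \eqref{drop} and \eqref{gaps}, this yields $\sum_i(\beta_i-\alpha_i)\le F_t(x)-F_t(y)+Cm\delta^2$. Let $\delta\to0$, and then exhaust the components. We get $c_t(x,y)\le F_t(x)-F_t(y)$, and Lemma~\ref{cost}(i) completes the proof of the Claim.

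\smallskip
It remains to treat $t=0$, where $x_-=u_0$ need not be critical. By continuous dependence, $(u_k,p_k)(\epsilon_ks)\to(v,\dot v)(s)$ for all $s\ge0$, where
\[
A\ddot v+B\dot v+\nabla F_0(v)=0,\qquad v(0)=u_0,\quad A\dot v(0)=0 .
\]
So $(v,\dot v)$ takes values in $\G(0)$. By Proposition~\ref{apriori}(i), $|\dot v|^2+|\nabla F_0(v)|^2$ is integrable on $(0,\infty)$. Hence, along some $s_j\to\infty$, we have $(v,\dot v)(s_j)\to(x,0)\in\G(0)$ with $x\in\K$. The action of $v$ on $[0,s_j]$ tends to $F_0(u_0)-F_0(x)$. By \eqref{cubic}, $c_0(u_0,x)\le F_0(u_0)-F_0(x)$. The Claim and Proposition~\ref{graph}(i) give $c_0(x,x_+)=F_0(x)-F_0(x_+)$. We conclude by Lemma~\ref{cost}(i).
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{mainthm}
Assume {\bf(F0)--(F4)}, and {\bf(S)} or {\bf(D)}. Let $\epsilon_k\to0$, and let $u_k$ be solutions of \eqref{main} satisfying \eqref{data}. Along a subsequence, the graphs of $u_k$ converge to the graph of a set-valued map $U$, with one-sided limit sets $U_\pm$ as in Section~\ref{compactness}, and the following hold.
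\begin{enumerate}
\item[\rm(i)] The sets $U_-(t)$ for $t>0$, $U_+(t)$ for $t<T$, and $U(t)$ for all but countably many $t$, are continua in $\Cr(t)$.
\item[\rm(ii)] For any selections $u(t)\in U(t)$ and $u_\pm(t)\in U_\pm(t)$, the energy balance \eqref{balance} holds for all $0\le s\le t<T$.
\item[\rm(iii)] Suppose that every $\Cr(t)$ is totally disconnected, or that {\bf(D)} holds. Then $u_k$ converges at every point of $[0,T]$ to a regulated function $u$. Its one-sided limits are critical points and, with $u_-(0):=u(0)$, it satisfies \eqref{balance} for all $0\le s\le t<T$.
\item[\rm(iv)] Under {\bf(D)}, there are $0=t_0<\dots<t_m=T$ such that $u\in W^{1,1}(t_{i-1},t_i)$ for each $i$. The convergence is locally uniform on these intervals.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is Proposition~\ref{graph}. By definition,
\[
e_+(t)+\mu([s,t])=e_-(s)+\int_s^t\mathcal P\dd r .
\]
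Proposition~\ref{graph}(iii), Theorem~\ref{atomic} and Proposition~\ref{jump} turn this into \eqref{balance}, which proves (ii).

Under the hypotheses of (iii), all the sets $U_\pm(t)$ are singletons, and so is $U(t)$ outside a countable set of times. This follows from (i) in the first case and from Theorem~\ref{tame} in the second. A diagonal extraction gives convergence at the remaining times. The limit $u$ is a selection of $U$, so it is regulated and $U_\pm(t)=\{u_\pm(t)\}$. Now (i) and (ii) give (iii). Part (iv) is Theorem~\ref{tame}.
\end{proof}

\begin{oss}
We do not define $u_+(T)$, because a fast transition may be in progress at the final time. Letting $t\uparrow T$ gives the balance up to $u_-(T)$. If $A\neq0$ and {\bf(F5)} holds, Proposition~\ref{jump} is the hypothesis of the structure theorem in \cite[Section~5.2]{SS}. Each jump in $(0,T)$ is then realized by a finite chain of heteroclinic solutions of $A\ddot v+B\dot v+\nabla F_t(v)=0$.
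\end{oss}

\section{Appendix: two counterexamples}

We first show that {\bf(D)} cannot be replaced by $F\in C^\infty$ in Theorem~\ref{mainthm}(iii).

\begin{exa}\label{osc}
Let $X=\R^2$, $B=\mathrm{Id}$ and $A=a_0\,\mathrm{Id}$ with $a_0\ge0$. Put $\epsilon_k:=2^{-k^2}$ and $w_k(t):=\sin kt$. Take $\chi\in C_c^\infty(\frac23,\frac43)$ equal to $1$ near $1$, a function $\psi\in C_c^\infty(\R)$ with $\psi(s)=s$ near $[-1,1]$, and a smooth coercive $\Theta\ge0$ vanishing on $B_2$. The function
\[
F(t,x):=\Theta(x)-\psi(x_1)\sum_{k\ge1}\chi(2^kx_2)\bigl(a_0\epsilon_k^2\ddot w_k(t)+\epsilon_k\dot w_k(t)\bigr)
\]
is $C^\infty$ and satisfies {\bf(F0)--(F4)}. The terms of the sum have disjoint supports, so $u_k(t):=(\sin kt,2^{-k})$ solves \eqref{main}. These solutions satisfy \eqref{data}, and no subsequence converges almost everywhere.
\end{exa}

The second example shows that the regularity in {\bf(S)} is optimal. As in \cite{SS}, the initial data are allowed to depend on $\epsilon$.

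\begin{thm}\label{counter}
Let $n\ge3$, $0<\alpha<1$, $T=1$, and let $A,B$ be as in \eqref{main}. There is $F\in C^{n-1,\alpha}_{\rm loc}([0,1]\times\R^n)$ satisfying {\bf(F0)--(F4)} and {\bf(F3')}, such that each $\Cr(t)$ has exactly two points and the following holds. There are $\epsilon_j\to0$ and solutions $u_j$ of \eqref{main} such that $\epsilon_j\dot u_j\to0$ and $u_j\to u$ uniformly on $[0,1]$, where
\[
\partial_tF(t,u(t))=0\ \text{ for all }t,\qquad t\mapsto F(t,u(t))\ \text{ is strictly decreasing}.
\]
In particular, $u$ is continuous and violates \eqref{balance} whenever $s<t$.
\end{thm}

We will fold a cylinder into itself repeatedly. This produces functions without critical points which converge to a Whitney-type function. Each of them is corrected so that it carries an exact solution, and they are then placed in disjoint regions of space-time.

Write $y=(y_1,y')$, let $\ee$ be the first basis vector, and put $\Cy:=\R\times[-1,1]^{n-1}$.

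\begin{lem}\label{fold}
There is $L=L(n)\ge1$ such that, for every large integer $K$ and $N:=K^n$, the following holds. There is a smooth family $(\Psi_\sigma)_{\sigma\in[0,1]}$ of diffeomorphisms of $\R^n$, with $\Psi_0=\mathrm{id}$, which commute with the translation by $\ee$ and equal the identity outside $\Cy$. The map $\Phi(y):=\Psi_1(y/N)$ satisfies
\begin{equation}\label{dist}
\frac{|\xi|}{LK}\le|D\Phi(y)\xi|\le\frac{L|\xi|}K\qquad\text{for }y\in\Cy,\ \xi\in\R^n .
\end{equation}
\end{lem}

\begin{proof}
Let $\beta:\R\to\R^2$ be a smooth embedded unit speed curve made of vertical segments of equal length on the lines $x_1\in\frac12\Z$. The segments are joined, alternately at the top and at the bottom, by a fixed U-turn and its mirror image, along which $\dot\beta_1\ge0$. Choose their length and position so that $\beta(s+K)=\beta(s)+(1,0)$ and $|\beta_2|\le K/4$. The local geometry of $\beta$ does not depend on $K$. So, for some $\rho\in(0,\frac12)$ independent of $K$, the map
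\[
P(s,z):=\beta(s)+\rho z\,(-\dot\beta_2(s),\dot\beta_1(s))
\]
embeds $\R\times[-2,2]$, with $DP$ and its inverse bounded independently of $K$.

This map is isotopic to $(s,z)\mapsto(s/K,z)$ through embeddings satisfying $P(s+K,z)=P(s,z)+(1,0)$. Indeed, the curves $(1-\sigma)\beta(s)+\sigma(s/K,0)$ are all regular and embedded, since their first component has positive derivative for $\sigma>0$. By compactness they have normal tubes of a common radius. We shrink $\rho$ to this radius, move the tube with the curve, and finally rescale $z$.

Let $P_i$ act as $P$ on $(y_1,y_i)$ and fix the other coordinates. On $\R\times(-2,2)^{n-1}$ define
\[
\Phi:=K^{-1}P_n\circ\dots\circ P_2 .
\]
This embedding satisfies \eqref{dist} and $\Phi(y+N\ee)=\Phi(y)+\ee$, and its image lies in $\frac12\Cy$. It is isotopic to $y\mapsto y/N$ through embeddings with the same periodicity. We may assume that the isotopy stays in the interior of $\Cy$: compose it with a diffeomorphism of $\R^n$ onto this interior which acts only on $y'$ and fixes $\frac12\Cy$ pointwise.

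Now pass to the quotient $(\R/\Z)\times(-1,1)^{n-1}$. By the isotopy extension theorem \cite[Chapter~8, \S1]{H}, an isotopy of an open subset agrees on any compact part of it with a compactly supported ambient isotopy. Apply this to the quotient of $\Cy/N$, and lift the result to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $\Psi_\sigma$ and $\Phi$ from Lemma~\ref{fold}, with $K$ large. Note that $\Phi$ is a diffeomorphism of $\R^n$ and $\Phi(\Cy)\subset\Cy$. The constants $C,C_m$ below may depend on $K$. For smooth maps $f_j$ we write $f_j=O_*(\lambda^j)$ if for each $m\ge0$
\[
\sup|D^mf_j|\le C_m(L_m\lambda)^j,\qquad\text{with $L_m$ \emph{independent of $K$}.}
\]
Only finitely many of the constants $L_m$ will be used, and $K$ is taken large with respect to them.

{\bf Step 1: the iterates of $\Phi$.} For $m\ge1$ we have
\begin{equation}\label{iter}
|D^m\Phi^j|\le C_m(L/K)^j\ \text{ on }\Cy,\qquad |D^m\Phi^{-j}|\le C_m(LK)^{mj}\ \text{ on }\Phi^j(\Cy).
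\end{equation}
For $m=1$ this follows from \eqref{dist}. For $m\ge2$, call $x_j$ the supremum to be estimated. The chain rule and induction on $m$ give $x_{j+1}\le(L/K)x_j+C(L/K)^{2j}$ in the first case, and $x_{j+1}\le LKx_j+C(LK)^{mj}$ in the second. Both bounds follow.

The functions $W_j:=N^{-j}(\Phi^{-j})_1$ have no critical points. With $y=\Phi^{-j}(x)$, we have $W_j(x)=N^{-j}y_1$ and $W_{j+1}(x)=N^{-j}(\Psi_1^{-1}(y))_1$. Hence $W_j$ converges uniformly to a function $W$, and
\begin{equation}\label{W}
|W-W_j|\le CN^{-j},\qquad W=W_j\ \text{ outside }\Phi^j(\Cy).
\end{equation}
So all the critical points of $W$ lie in $\Gamma:=\bigcap_j\Phi^j(\Cy)$.

Moreover, $W$ is injective on $\Gamma$. Indeed, suppose that $x,\bar x\in\Gamma$ and $W(x)=W(\bar x)$. By \eqref{W}, the points $\Phi^{-j}(x),\Phi^{-j}(\bar x)\in\Cy$ stay at bounded distance. Then $|x-\bar x|\le C(L/K)^j\to0$.

{\bf Step 2: exact solutions.} Let $\gamma_j(s):=\Phi^j(s\ee)$. Then $\gamma_j(s+N^j)=\gamma_j(s)+\ee$ and $|\gamma_j'|\ge(LK)^{-j}$. Define the following functions of $s$:
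\begin{gather*}
\phi_j:=N^{-j}|\gamma_j'|_B^{-2},\qquad q_j:=\phi_j\gamma_j',\qquad f_j:=Bq_j+\phi_jAq_j',\\
\kappa_j:=\tfrac12N^j|q_j|_A^2,\qquad b_{j,i}:=N^j\langle f_j,\partial_i\Phi^j(s\ee)\rangle .
\end{gather*}
A direct computation gives $b_{j,1}=1+\kappa_j'$. By \eqref{iter} and $N=K^n$,
\[
\phi_j,\ \kappa_j=O_*(K^{(2-n)j}),\qquad q_j,\ f_j=O_*(K^{(1-n)j}),\qquad b_{j,i}=O_*(1).
\]
Since $n\ge3$ and $K$ is large, $\phi_j,q_j,f_j,\kappa_j$ and $\kappa_j'$ tend to $0$ uniformly. Choose $R\ge1$, independent of $K$, such that $R^{-j}b_{j,i}'\to0$ uniformly. Take $\chi\in C_c^\infty((-1,1)^{n-1};[0,1])$ equal to $1$ near $0$, and put
\[
h_j(y):=\chi(R^jy')\Bigl(\kappa_j(y_1)+\sum_{i=2}^ny_ib_{j,i}(y_1)\Bigr),\qquad \widetilde W_j:=W_j+N^{-j}h_j\circ\Phi^{-j}.
\]
Then $h_j=O_*(1)$, $h_j$ vanishes outside $\Cy$, and $|\partial_1h_j|\le\frac12$ for large $j$. For every $i$ we have $\partial_i(\widetilde W_j\circ\Phi^j)(s\ee)=N^{-j}b_{j,i}(s)$. This means that $\nabla\widetilde W_j(\gamma_j)=f_j$.

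Now set
\[
\theta_j(z):=\epsilon_j\int_0^{N^jz}\frac{\mathrm ds}{\phi_j(s)},\qquad v_j(t):=\gamma_j\bigl(N^j\theta_j^{-1}(t)\bigr),
\]
where $\epsilon_j$ is defined by $\theta_j(1)=1$. Then $\epsilon_j\to0$ and $\theta_j(z+1)=\theta_j(z)+1$. At $s=N^j\theta_j^{-1}(t)$ we have $\epsilon_j\dot v_j=q_j$ and $\epsilon_j^2\ddot v_j=\phi_jq_j'$. Therefore
\begin{equation}\label{exact}
\epsilon_j^2A\ddot v_j+\epsilon_jB\dot v_j=\nabla\widetilde W_j(v_j)\qquad\text{on }\R .
\end{equation}

{\bf Step 3: the limit of $\theta_j$.} Let $i\le j$. Then $\gamma_j=\Phi^i\circ\gamma_{j-i}$, and $\gamma_{j-i}'$ has period $N^{j-i}$. By \eqref{dist}, the increments of $\theta_j$ over any two intervals of length $N^{-i}$ have ratio at most $CL^{4i}$. Since $N^i$ consecutive increments add up to $1$,
\[
C^{-1}(L^4N)^{-i}\le\theta_j(z+N^{-i})-\theta_j(z)\le C(L^4/N)^i\qquad\text{for all }z .
\]
By Helly's theorem, a subsequence of $\theta_j$ converges pointwise to a function $\theta$ satisfying these bounds for all $i$. For $N>L^4$, it follows that $\theta$ is an increasing homeomorphism of $\R$, that $\theta-\mathrm{id}$ is periodic and H\"older continuous, and that the convergence is uniform.

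We have $\widetilde W_j(v_j(t))=\theta_j^{-1}(t)+o(1)$ uniformly in $t$. So there is an infinite set $\mathcal J$ of indices, with $|\partial_1h_j|\le\frac12$, over which the numbers
\[
\eta_j:=\sup_t\bigl|\theta(\widetilde W_j(v_j(t)))-t\bigr|
\]
are summable. For $j\notin\mathcal J$ we reset $h_j:=0$ and $\eta_j:=0$.

{\bf Step 4: gluing.} Take smooth $a,b:\R\to[0,1]$ such that $a=0$ on $(-\infty,5]$, $a=1$ on $[6,\infty)$, $b=1$ on $[2,4]$ and $b=0$ outside $[1,5]$. Put
\[
w_j(\sigma,y):=(\Psi_{a(\sigma)}^{-1}(y))_1+b(\sigma)h_j(y),\qquad W_{j,\sigma}:=N^{-j}w_j(\sigma,\Phi^{-j}(\cdot)).
\]
The function $W_{j,\sigma}$ equals $W_j$ for $\sigma\le1$ and $W_{j+1}$ for $\sigma\ge6$. If $j\in\mathcal J$, it equals $\widetilde W_j$ for $2\le\sigma\le4$. It never has critical points: for $\sigma\le5$ we have $\partial_{y_1}w_j\ge\frac12$, and for $\sigma\ge5$ it is a component of a diffeomorphism. Also, $w_j-y_1$ is $O_*(1)$ and vanishes for $y\notin\Cy$.

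Let $\vartheta_j$ be the mollification of $\theta$ at scale $2^{-j}$. For a constant $D\ge1$ put
\[
\omega_j:=D2^{-j}+\|\vartheta_j-\theta\|_\infty+\eta_j,\qquad r_j:=7\sum_{i\ge j}\omega_i,\qquad \sigma_j(t,z):=\frac{r_j-|t-\vartheta_j(z)|}{\omega_j}.
\]
The series converges, because $\theta$ is H\"older continuous. Define, on $\R\times\R\times\R^n$,
\[
H(t,z,x):=x_1+\sum_{j\ge0}\bigl(W_{j,\sigma_j(t,z)}(x)-W_j(x)\bigr).
\]
Each term is smooth, since $\sigma_j>6$ where $t=\vartheta_j(z)$. Elsewhere $\nabla\sigma_j=O_*(1)$, uniformly in $D$. By \eqref{iter}, the derivatives of order $m\le n$ of the $j$-th term are bounded by $C(L'K^{m-n})^j$, with $L'$ independent of $K$ and $D$. By interpolation, its $C^{n-1,\alpha}$ norm is at most $C(L'K^{\alpha-1})^j$.

We require $K^{1-\alpha}>L'$, so that the series converges in $C^{n-1,\alpha}$. The $z$-derivative of the $j$-th term contains the factor $\vartheta_j'/\omega_j$, which is at most $C4^j/D$. For $K$ large this gives $|\partial_zH|\le C/D$, and we fix $D$ so that $|\partial_zH|\le\frac12$.

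Let $\delta:=|t-\theta(z)|$. Then $|\sigma_j-(r_j-\delta)/\omega_j|<1$ for all $j$, and there are three cases.
\begin{itemize}
\item If $\delta\ge r_0$, then $H=x_1$.
\item If $r_{j+1}\le\delta\le r_j$, then $\sigma_i>6$ for $i<j$ and $\sigma_i<1$ for $i>j$. So $H=W_{j,\sigma_j(t,z)}$.
\item If $\delta=0$, then $\sigma_j>6$ for all $j$. So $H=W$ and $\partial_tH=\partial_zH=0$.
\end{itemize}
In particular, $\nabla_xH\ne0$ whenever $t\ne\theta(z)$.

{\bf Step 5: the energy.} By the contraction principle, the equation
\[
\zeta=H(t,\zeta,x)
\]
has a unique solution $\zeta(t,x)$. By the implicit function theorem, $\zeta\in C^{n-1,\alpha}_{\rm loc}$ and
\[
(\partial_t\zeta,\nabla_x\zeta)=\frac{(\partial_tH,\nabla_xH)}{1-\partial_zH}.
\]
At a critical point $x$ of $\zeta(t,\cdot)$ we therefore have
\begin{equation}\label{crit}
\zeta(t,x)=W(x)=\theta^{-1}(t),\qquad\nabla W(x)=0,\qquad\partial_t\zeta(t,x)=0 .
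\end{equation}
By Step~1, there is at most one such point for each $t$.

For $j\in\mathcal J$ let $u_j(t):=v_j(t-r_j+3\omega_j)$. For $z=\widetilde W_j(u_j(t))$, both $t-\theta(z)$ and $t-\vartheta_j(z)$ lie in the open interval $(r_j-4\omega_j,r_j-2\omega_j)$. So $H(t',z',\cdot)=\widetilde W_j$ for $(t',z')$ near $(t,z)$. By uniqueness, $\zeta=\widetilde W_j$ in a neighborhood of $(t,u_j(t))$. By \eqref{exact}, $u_j$ solves \eqref{main} for the energy $-\zeta$.

On $[0,1]$ the $u_j$ are uniformly bounded, since they lie in $\Cy$ and both $W_j(u_j)$ and $W_j-x_1$ are bounded. By Step~2, $\epsilon_j\dot u_j\to0$ and $\nabla_x\zeta(\cdot,u_j)\to0$ uniformly. If $t_j\to t$, every cluster point of $u_j(t_j)$ is thus a critical point of $\zeta(t,\cdot)$. So there is exactly one such point $u(t)$, and $u_j(t_j)\to u(t)$. This shows that $u$ is continuous and that $u_j\to u$ uniformly.

It remains to make the energy coercive. The function $\zeta-x_1$ is bounded and vanishes outside $\Cy$. For $t\in[0,1]$ it also vanishes when $|x_1|$ is large, because then $|t-\theta(\zeta)|\ge r_0$. Choose $R_0$ so that its support in $x$ and all the curves $u_j$ lie in the interior of $B_{R_0}$. Let $\Theta$ be smooth, with $\Theta=0$ on $[0,R_0]$, $\Theta''>0$ on $(R_0,\infty)$ and $\Theta'(r)\to\infty$ as $r\to\infty$. Set
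\[
F(t,x):=-\zeta(t,x)+\Theta(|x|).
\]
This function is $C^2$ and coercive, and $\partial_tF$ is bounded. So {\bf(F0)--(F4)} and {\bf(F3')} hold. The $u_j$ are still solutions. The only new critical point is $r\ee$, where $\Theta'(r)=1$. Finally, \eqref{crit} gives $\partial_tF(t,u(t))=0$ and $F(t,u(t))=-\theta^{-1}(t)$.
\end{proof}

\end{document}
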